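\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hV}{\widehat V}
\newcommand{\hW}{\widehat W}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\QH}{QH}
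\DeclareMathOperator{\Ho}{H}

\begin{document}

\title{Transfer maps in symplectic cohomology without exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symplectic cohomology of convex symplectic manifolds is functorial for all codimension zero symplectic embeddings of linear growth. This extends the transfer maps of Kwon--Oba to non-exact complements and removes their hypotheses $c_1|_{\pi_2}=0$ and $\pi_1(\p W)=0$. It follows that symplectic cohomology is invariant under arbitrary symplectomorphisms. For monotone manifolds no growth condition is needed. In contrast, a general convex subdomain has no transfer map, even under both hypotheses of Kwon--Oba.
\end{abstract}

\maketitle

\section{Introduction}

An exact codimension zero embedding $W\hookrightarrow V$ of Liouville domains induces a ring homomorphism $\SH^*(V)\to\SH^*(W)$, the transfer map of Viterbo \cite{Vit,McL,Ri13}. It obstructs exact Lagrangian embeddings, and it explains why the symplectic cohomology of a Liouville manifold does not depend on a choice of contact boundary \cite[Section 7]{Sei}.

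Symplectic cohomology is also defined for convex symplectic domains, whose symplectic form need only be exact near the boundary. Kwon and Oba \cite[Theorem 1.1]{KO} obtained a transfer map for a subdomain $W$ of such a domain $V$ under three assumptions: $c_1(V)|_{\pi_2(V)}=0$; $\pi_1(\p W)=0$; and $W$ is \emph{complement-exact}, which means that a single primitive of $\omega$ on $V\setminus\Int W$ restricts to the Liouville forms of both boundaries. We remove the first two assumptions and replace the third by a condition that does not involve exactness.

All domains below are \emph{weakly$^+$ monotone}: in dimension $2n$, no sphere $A$ has $\omega(A)>0$ and $2-n\le c_1(A)<0$. This is the usual setting in which the ring $\SH^*$ is defined without virtual techniques \cite{Ri14}. It includes the case $c_1|_{\pi_2}=0$, the monotone case, and all domains of dimension at most four. We use the universal Novikov field $\Lambda$ over $\Z_2$ and loops in all free homotopy classes.

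Write $V_R$ for the part of the completion $\hV$ bounded by the level $R$ of the radial coordinate. A codimension zero symplectic embedding $\iota\colon\hW\to\hV$ has \emph{linear growth} if there is a constant $C$ such that $\iota(W_R)\subset V_{CR}$ for all $R\ge1$.

\begin{theorem}\label{thm:main}
Let $W$ and $V$ be convex symplectic domains. Every symplectic embedding $\iota\colon\hW\to\hV$ of linear growth induces a canonical unital $\Lambda$-algebra homomorphism $\Phi_\iota$ for which the following diagram of algebras commutes.
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\SH^*(V) \arrow{r}{\Phi_\iota} & \SH^*(W)\\
\QH^*(V) \arrow{r}{\iota^*} \arrow{u}{c^*} & \QH^*(W) \arrow[swap]{u}{c^*}
\end{tikzcd}
\end{equation}
Moreover, $\Phi_{\id}=\id$ and $\Phi_{\iota\circ\jmath}=\Phi_\jmath\circ\Phi_\iota$.
\end{theorem}

\begin{corollary}\label{cor:sub}
Let $W$ be a convex subdomain of $V$ whose Liouville form extends to a primitive of $\omega$ on $V\setminus\Int W$. Then there is a unital $\Lambda$-algebra homomorphism $\SH^*(V)\to\SH^*(W)$ satisfying \eqref{eq:diagram} for the inclusion.
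\end{corollary}

The corollary imposes no condition on the primitive along $\p V$. Under the assumptions of \cite{KO} it recovers the map constructed there, with its grading and coefficient field; see Remark \ref{rem:KO}. In Example \ref{ex:plumbing}, Theorem \ref{thm:main} applies although $\omega$ has no primitive on $V\setminus W$.

Symplectic cohomology is known to be invariant under symplectomorphisms that preserve the Liouville form at infinity \cite[Theorem 8]{Ri10}, and under suitable deformations \cite{BR}. Functoriality allows us to drop all conditions at infinity.

\begin{theorem}\label{thm:inv}
Every symplectomorphism $\hW\to\hV$ induces a canonical unital $\Lambda$-algebra isomorphism $\SH^*(V)\cong\SH^*(W)$ satisfying \eqref{eq:diagram}.
\end{theorem}

In particular, the exotic domains of \cite{KO} have pairwise non-symplectomorphic completions (Corollary \ref{cor:exotic}). In two situations the growth condition can be omitted as well.

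\begin{theorem}\label{thm:any}
Let $\iota\colon\hW\to\hV$ be any codimension zero symplectic embedding. Suppose that
\begin{enumerate}
\item $\omega$ is exact on $\hV\setminus\iota(K)$ for some compact set $K\subset\hW$, or
\item $[\omega]=\tau c_1(V)$ in $\Ho^2(V;\R)$ for some $\tau>0$.
\end{enumerate}
Then there is a unital $\Lambda$-algebra homomorphism $\SH^*(V)\to\SH^*(W)$ satisfying \eqref{eq:diagram}.
\end{theorem}

One might hope for a transfer map for every convex subdomain, at least under the two topological assumptions of \cite{KO}. This is false, and no collar of finite width can replace the completion.

\begin{theorem}\label{thm:no}
Let $V$ be a connected convex symplectic domain of dimension $2n\ge6$ with $\SH^*(V)=0$ and $\omega|_{\pi_2(V)}\ne0$. For every $R\geq 1$ there is a Liouville domain $W$ of dimension $2n$, with $\pi_1(\p W)=0$ and $\SH^*(W)\ne0$, such that $W_R$ embeds symplectically into $\hV$. In particular, no map $\SH^*(V)\to\SH^*(W)$ satisfies \eqref{eq:diagram}.
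\end{theorem}

For instance, $V$ can be a disk bundle in the canonical bundle of $\C P^{n-1}$, which has $c_1=0$ and $\SH^*=0$ \cite[Theorem 6]{Ri14}. One case remains open. For an embedding $\hW\to\hV$ covered by neither Theorem \ref{thm:main} nor Theorem \ref{thm:any}, we only obtain a homomorphism into a completion of $\SH^*(W)$ (Proposition \ref{prop:completed}), and we do not know whether it lifts to $\SH^*(W)$.

Apart from \cite{KO}, the closest earlier work is that of Groman--Varolgunes \cite{GV}. For complete embeddings with $c_1=0$, they prove that the symplectic cohomology supported on a compact set, taken modulo a power $T^E$ of the Novikov variable, is the same in both manifolds. Under a bounded torsion hypothesis they deduce this for the completed theory. We borrow their idea, which builds on estimates of Usher \cite{Ush} and Hein \cite{Hein}, that a long neck separates a Floer complex modulo $T^E$. Truncated and deformed statements for non-exact embeddings of Liouville domains are due to Zhou \cite{Zhou} and Groman \cite{Gr25}, and Siegel \cite{Sie} treats the analogous maps in symplectic field theory. For the ordinary, uncompleted symplectic cohomology, Theorems \ref{thm:main} and \ref{thm:inv} appear to be new.

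The new point is to remove the truncation \emph{before} the slope tends to infinity. Linear growth says that a Hamiltonian $H$ on $\hV$ of finite slope is dominated, on the whole of $\hW$, by one Hamiltonian $F$ of finite slope. Longer and longer necks then give maps $\HF^*(H)\to\HF^*(F)$ modulo higher and higher powers of $T$, always with the same $F$. The complex of $F$ has finite rank, so these maps converge. Unlike in \cite{McL,KO}, the actions of the orbits outside $W$ need not be estimated.

Section \ref{sec:SH} fixes the setting, Section \ref{sec:transfer} proves Theorem \ref{thm:main} and Corollary \ref{cor:sub}, and Section \ref{sec:app} proves the other three theorems.

\section{Symplectic cohomology for convex symplectic domains}\label{sec:SH}

\subsection{Convex symplectic domains}
A \emph{convex symplectic domain} is a compact symplectic manifold $(V^{2n},\omega)$ with a primitive $\lambda$ of $\omega$ near $\p V$ whose dual vector field points outward. Put $\alpha=\lambda|_{\p V}$, and let $\Spec(\p V)$ be the set of periods of its closed Reeb orbits. The completion is $\hV=V\cup([1,\infty)\times\p V)$, with $\lambda=r\alpha$ on the end, and $V_R=V\cup([1,R]\times\p V)$. Our convention is $\omega(\cdot,X_H)=dH$, so $X_r$ is the Reeb vector field. Replacing $V$ by $V_R$ changes neither the completion, nor the notion of linear growth, nor the symplectic cohomology.

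A \emph{convex subdomain} is a codimension zero submanifold $W\subset\Int V$ that is a convex symplectic domain for some primitive $\lambda_W$ of $\omega$ near $\p W$.

\subsection{Embeddings of linear growth}
Embeddings of linear growth are closed under composition. The next lemma extends \cite[Lemmas 3.1 and 3.2]{KO}.

\begin{lemma}\label{lem:flow}
If $\lambda_W$ extends to a primitive $\lambda'$ of $\omega$ on $V\setminus\Int W$, then the inclusion of $W$ extends to a symplectic embedding $\hW\to\hV$ of linear growth.
\end{lemma}

\begin{proof}
On a collar of $\p V$ we have $\lambda'=r\alpha+\eta+dg$, where $\eta$ is a closed form pulled back from $\p V$. After cutting off $g$, we may assume that $\lambda'=r\alpha+\eta$ near $\p V$, and we extend $\lambda'$ over the end by this formula. There the vector field defined by $\omega(Z,\cdot)=\lambda'$ satisfies
\begin{equation}\label{eq:drZ}
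dr(Z)=\omega(Z,X_r)=r+\eta(X_r).
\end{equation}
Let $c=\max|\eta(X_r)|$. Since $Z$ points out of $W$ and $dr(Z)\le r+c$, its flow $\psi^t$ exists on $\hV\setminus\Int W$ for all $t\ge0$, never returns to $\p W$, and maps $\p W$ into $V_{(1+c)e^t}$. Hence $\iota(r,y)=\psi^{\log r}(y)$ defines an embedding with $\iota^*\lambda'=r\alpha_W$ and $\iota(W_R)\subset V_{(1+c)R}$.
\end{proof}

\begin{example}\label{ex:plumbing}
Let $(P,\lambda_0)$ be the plumbing of the disk cotangent bundles of two $2$-spheres $S_1,S_2$ with $S_1\cdot S_2=1$. Choose $\lambda_0$ to be the canonical form on a Weinstein neighborhood $W$ of $S_1$, and also on $T^*O\subset\widehat P\setminus W$ for a small disk $O\subset S_2$. Let $\sigma$ be the pullback to $T^*O$ of a compactly supported $2$-form on $O$ with nonzero integral. Then $\omega=d\lambda_0+\sigma$ is symplectic.

Since $\p P$ is a lens space, on the end we have $\sigma=d\eta$ with $\eta$ pulled back from $\p P$. The vector field $\omega$-dual to $r\alpha+\eta$ satisfies $dr(Z)=r+O(1)$. Thus $(\widehat P,\omega)$ is the completion of a convex domain $V$ whose radial coordinate is comparable to $r$. The Liouville flow of $\lambda_0$ preserves $T^*O$, so the embedding of $\hW$ that it defines avoids $T^*O$. This embedding is therefore symplectic for $\omega$, and it has linear growth. On the other hand, the class $S_1+2S_2$ has nonzero area, and it comes from $\Ho_2(V\setminus W)$ because its intersection number with $S_1$ vanishes. So $\omega$ is not exact on $V\setminus W$.
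\end{example}

\subsection{Symplectic cohomology}
We recall the construction from \cite{HS,Ri13,Ri14,BR}. As in \cite{Var,GV}, solutions are weighted by their topological energy.

\subsubsection{Novikov ring}
The field $\Lambda$ consists of the series $\sum n_jT^{e_j}$ with $n_j\in\Z_2$, $e_j\in\R$ and $e_j\to\infty$. The series with all $e_j\ge0$ form a valuation ring $\Lambda_0$, and $\Lambda_0=\varprojlim_E\Lambda_0/T^E$.

\subsubsection{Floer data}
A compatible almost complex structure on a piece of a symplectization is \emph{cylindrical} if it is invariant under the Liouville flow and $\lambda\circ J=dr$. A Hamiltonian $H\colon S^1\times\hV\to\R$ is \emph{admissible} if its $1$-periodic orbits are nondegenerate and $H=\kappa r+b$ for large $r$, with slope $0<\kappa\notin\Spec(\p V)$. It comes with compatible almost complex structures $J_t$, equal to one cylindrical structure for large $r$, which we omit from the notation.

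Let $S$ be the cylinder $\R\times S^1$, the pair of pants, or the plane $(\R\times S^1)\cup\{s=+\infty\}$. It has one negative end (the output) and $k=1$, $2$ or $0$ positive ends (the inputs). On the cylinder and the plane put $\beta=dt$. On the pair of pants fix a closed $1$-form $\beta$ equal to $dt$ at the inputs and to $2dt$ at the output. A \emph{Floer datum} $D$ consists of a function $f\colon S\times\hV\to\R$ and compatible almost complex structures $(J_z)_{z\in S}$. Far along each end, $(f\beta,J_z)$ equals $(H\,dt,J_t)$ for an admissible $H$. On the plane, $f$ vanishes near $s=+\infty$.

We call $D$ \emph{radial} on a region $(I\times Y,d(r\alpha))\subset\hV$, where $(Y,\alpha)$ is a closed contact manifold, if the following holds there:
\begin{itemize}
\item $f=\kappa(z)r+b(z)$, and each $J_z$ is cylindrical;
\item far along each end, $b$ and $J_z$ are constant, and $\gamma:=\kappa\beta$ equals $\kappa_i\,dt$ for a constant $0<\kappa_i\notin\Spec(Y)$.
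\end{itemize}
The pair $(\gamma,(J_z))$ is the \emph{profile} of $D$ on this region. Note that it does not involve $b$. All data are required to be radial at infinity.

A \emph{solution} is a map $u\colon S\to\hV$ with $(du-X_f\otimes\beta)^{0,1}=0$ that converges to $1$-periodic orbits at the ends. Its geometric energy is $E_{\rm geo}(u)=\frac12\int_S|du-X_f\otimes\beta|^2$, and its topological energy is
\[
E_{\rm top}(u)=\int_S u^*\omega-d\big(f(z,u)\beta\big)=E_{\rm geo}(u)-\int_S(d_Sf)(z,u)\wedge\beta .
\]
The datum is \emph{monotone} if $d_Sf\wedge\beta\le0$. In that case $E_{\rm top}\ge E_{\rm geo}\ge0$, also on every part of $S$.

\subsubsection{Cochain complex}
Let $\CF^*(H)$ be the free $\Lambda_0$-module on the finitely many $1$-periodic orbits of $H$. Its differential counts Floer cylinders that are rigid up to translation, with weight $T^{E_{\rm top}}$. We write $\HF^*(H)$ for its cohomology and $\HF^*_E(H)$ for the cohomology of $\CF^*(H)/T^E$. We use the following standard facts.
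\begin{enumerate}
\item[(F1)] If a monotone datum is radial on $\{r\ge R_0\}$, then all solutions and all nonconstant $J_z$-holomorphic spheres lie in $V_{R_0}$, by the maximum principle.
\item[(F2)] Regularity, including the absence of sphere bubbling in moduli spaces of dimension at most one, is achieved by generic perturbation. Just as at infinity, the datum can be kept fixed on finitely many disjoint closed regions where it is radial. Indeed, such a region contains no asymptotic orbit and no nonconstant holomorphic sphere.
\item[(F3)] Counting the rigid solutions of a regular monotone datum $D$ with weight $T^{E_{\rm top}}$ defines a chain map $m_D$ over $\Lambda_0$. Up to chain homotopy over $\Lambda_0$, this map depends only on the ends, and gluing of data corresponds to composition.
\end{enumerate}
The usual proof of (F3) works over $\Lambda_0$ because monotonicity is a convex condition that is preserved by gluing.

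\subsubsection{Continuation maps}
Write $H\preceq H'$ if $H\le H'$ and, near each $1$-periodic orbit of $H$, either $H<H'$ or $H=H'$. The linear homotopy, formed with a cutoff function fixed once and for all, then defines a continuation map $c_{H,H'}\colon\HF^*(H)\to\HF^*(H')$. The condition near the orbits, like the strict inequalities below, ensures that (F2) is compatible with monotonicity: a solution with $E_{\rm geo}=0$ is either a regular trivial cylinder or passes through a place where monotonicity is strict, so that $f$ can be perturbed. The case $H=H'$ shows that $\HF^*(H)$ and $\HF_E^*(H)$ are canonically independent of $J_t$. We set
\[
\SH^*(V)=\varinjlim_H\HF^*(H),
\]
where $H$ runs over all admissible Hamiltonians, ordered by $<$. Since $c_{H,H+e}=T^e$, this is a vector space over $\Lambda$. Replacing each generator $x$ by $T^{\int H(x)dt}x$ turns the weights into $T^{\int u^*\omega}$, so this is the ordinary symplectic cohomology of \cite{Ri14,BR}.

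\subsubsection{Ring structure}
Suppose that $H<A$ and $2A<H_3$, where $H,H_3$ are admissible and $A$ is autonomous and linear at infinity. On the pair of pants take $f=A$ in the middle and linear homotopies on the ends. This monotone datum defines
\[
\mu\colon\HF^*(H)\otimes\HF^*(H)\to\HF^*(H_3),
\]
and these maps induce the product on $\SH^*(V)$.

For $H>0$, take $f=\chi(s)H$ on the plane, with $\chi$ a fixed function decreasing from $1$ to $0$. Represent $a\in\Ho^*(V;\Z_2)$ by a generic proper map from a manifold to $\hV$. Counting the solutions that send $s=+\infty$ to this cycle gives a class $c^*_H(a)\in\HF^*(H)$. These classes define the unital algebra homomorphism $c^*\colon\QH^*(V)\to\SH^*(V)$. Over $\Lambda$ we have $\mu(c^*_Ha,c^*_Ha')=c^*_{H_3}(a*a')$, and $c^*_H$ is an isomorphism when the slope of $H$ is smaller than every Reeb period \cite{Ri14}.

\section{Transfer maps}\label{sec:transfer}

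Throughout this section, $\iota\colon\hW\to\hV$ is a codimension zero symplectic embedding. Its growth plays no role until Section \ref{sec:proof}.

\subsection{Energy in a long neck}
The following estimate is a relative of those in \cite{Ush,Hein,GV}. We need it for arbitrary slopes and for all three surfaces. The packing argument in its first step follows Groman \cite{Gr23}.

\begin{lemma}\label{lem:neck}
For every profile there is a constant $\hbar>0$ with the following property. If a Floer datum is radial on $[R,3R]\times Y$ with this profile, and a solution $u$ meets $\{2R\}\times Y$, then $E_{\rm geo}(u)\ge\hbar R$.
\end{lemma}

\begin{proof}
Dividing $\omega$, $f$ and $r$ by $R$ preserves the equation and the profile, and it divides the energy by $R$. So we may take $R=1$. Put $N=[1,3]\times Y$, and give $S$ a conformal metric that is standard on the ends. If the lemma fails, there are solutions $u_\nu$, possibly for different data and ambient manifolds, and points $z_\nu$ with
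\[
u_\nu(z_\nu)\in\{2\}\times Y,\qquad e_\nu:=E_{\rm geo}(u_\nu)\to0 .
\]
Let $\Omega_\nu=u_\nu^{-1}([\frac74,\frac94]\times Y)$.

\medskip
\textbf{Step 1:} There is $\delta>0$ such that $u_\nu(B_\delta(z))\subset[\frac54,\frac{11}4]\times Y$ for all large $\nu$ and all $z\in\Omega_\nu$.

Split $T(S\times N)$ as the sum of $\{\xi+\gamma(\xi)X_r:\xi\in TS\}$ and $TN$. Give the first summand the complex structure and metric of $S$, and the second the structure $J_z$ and its metric. The graph of $u_\nu$ is then holomorphic in $S\times N$, and its area over a subset $U\subset S$ is at most $\operatorname{area}(U)+e_\nu$.

These structures are translation invariant outside a compact set. Hence the monotonicity lemma \cite[Proposition 4.3.1]{Sik} holds with a uniform constant $c>0$: for all small $\delta$, a ball of radius $\delta$ centered at a point of the graph with $|r-2|\le\frac34$ contains area at least $c\delta^2$ of the graph. Also, $|dr|\le L$ on $S\times N$ for some $L$.

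Suppose the claimed inclusion fails at $z$. Along a path in $B_\delta(z)$, the function $r\circ u_\nu$ then sweeps out an interval of length $\frac12$ in $[\frac54,\frac{11}4]$. Over this path choose at least $1/(4L\delta)$ points of the graph whose values of $r$ are spaced $2L\delta$ apart. The open $\delta$-balls around them are disjoint and lie over $B_{2\delta}(z)$. Therefore
\[
\frac{c\,\delta}{4L}\le\operatorname{area}B_{2\delta}(z)+e_\nu\le C\delta^2+e_\nu ,
\]
with $C$ depending only on $S$. For a fixed small $\delta$, this is impossible when $\nu$ is large.

\medskip
\textbf{Step 2:} We have $\sup_{\Omega_\nu}|du_\nu-X_r\otimes\gamma|\to0$.

Take any points $w_\nu\in\Omega_\nu$. By Step 1, the maps $u_\nu|_{B_\delta(w_\nu)}$ take values in a fixed compact subset of $\Int N$. Their energies tend to zero, so no bubbling occurs. After translating along the ends if necessary, a subsequence converges in $C^\infty_{\rm loc}$ to a solution of zero geometric energy. This proves the claim.

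\medskip
\textbf{Step 3:} Choose $d$ so that every ball of radius $d$ in $S$ contains a circle $\{s\}\times S^1$ on which $\gamma=\kappa_i\,dt$ for one of the ends. Since $dr(X_r)=0$, Step 2 shows that $d(r\circ u_\nu)\to0$ uniformly on $\Omega_\nu$. Hence $B_d(z_\nu)\subset\Omega_\nu$ for large $\nu$. Restricting $u_\nu$ to such a circle and passing to a subsequence, we obtain loops $x_\nu$ in $N$ with $\dot x_\nu-\kappa_iX_r(x_\nu)\to0$ uniformly, for a fixed $i$. By the Arzel\`a--Ascoli theorem there is a closed Reeb orbit of period $\kappa_i$. This contradicts $\kappa_i\notin\Spec(Y)$.
\end{proof}

\subsection{Extensions of Hamiltonians}

\begin{definition}
Let $D$ be a Floer datum on $\hW$ that is radial on $\{r\ge R_0\}$, and let $R\ge R_0$. An \emph{$R$-extension} of $D$ is a Floer datum on $\hV$ whose pullback under $\iota$ agrees with $D$ near $W_{3R}$. Likewise, if $F$ is admissible on $\hW$ and linear on $\{r\ge R_0\}$, an $R$-extension of $F$ is an admissible $G$ on $\hV$ with $G\circ\iota=F$ near $W_{3R}$.
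\end{definition}

No $1$-periodic orbit of $G$ meets the \emph{neck} $\iota(\{R_0\le r\le3R\})$. The orbits on its inner side are those of $F$. Let
\[
\pi\colon\CF^*(G)\to\CF^*(F)
\]
be the $\Lambda_0$-linear map that keeps the inner orbits and sends the outer ones to zero.

\begin{lemma}\label{lem:ext}
Let $F$ and $R$ be as above.
\begin{enumerate}
\item If $H_1,\dots,H_m$ are linear at infinity and $H_j\circ\iota<F$ on $W_{3R}$, then $F$ has an $R$-extension $G$ with $G>H_j$ for all $j$.
\item For any two $R$-extensions $G_1,G_2$ of $F$ there is a third one $G$ with $G_1,G_2\preceq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that the inequalities in (1), or the equalities $G_j\circ\iota=F$ in (2), hold on $W_{3R+2\epsilon}$. Let $\chi$ be a cutoff function that equals $1$ on $\iota(W_{3R+\epsilon})$ and is supported in the interior of $\iota(W_{3R+2\epsilon})$. Take an autonomous $H'$, linear at infinity with slope outside $\Spec(\p V)$, that is larger than all the given functions on $\hV$. Put
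\[
G=\chi\cdot(F\circ\iota^{-1})+(1-\chi)H'.
\]
Its outer orbits lie in a compact subset of $\hV\setminus\iota(W_{3R+\epsilon})$, and a small nonnegative perturbation supported near this subset makes them nondegenerate. This proves (1). In case (2) we have $G\ge G_j$, with equality near the inner orbits. The inequality is strict near the outer orbits of $G_j$, since these avoid the support of $\chi$.
\end{proof}

Omitting the perturbation, we see that (1) also produces autonomous extensions of autonomous functions that are linear at infinity.

\begin{proposition}\label{prop:local}
Let $D$ be a monotone datum on $\hW$ with $k$ inputs, and let $\hbar$ be the constant of its profile at infinity. If $\widetilde D$ is a regular monotone $R$-extension of $D$, then $D$ is regular and
\[
\pi\circ m_{\widetilde D}\equiv m_D\circ\pi^{\otimes k}\pmod{T^{\hbar R}}.
\]
The same holds for the differentials, and for the counts of planes through a cycle in $\hV$ and through its preimage in $\hW$.
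\end{proposition}

\begin{proof}
By (F1), the solutions and nonconstant holomorphic spheres of $D$ lie in $W_{R_0}$. Thus $\iota$ identifies them with those of $\widetilde D$ that lie in $\iota(W_{2R})$. This identification preserves linearized operators and topological energies. In particular, $D$ is regular.

The map $\pi\circ m_{\widetilde D}$ counts the solutions with inner output. Those contained in $\iota(W_{2R})$ have inner inputs and contribute exactly $m_D\circ\pi^{\otimes k}$. Every other one meets $\iota(\p W_{2R})$, because $S$ is connected. Its topological energy is at least $\hbar R$ by Lemma \ref{lem:neck} and monotonicity.
\end{proof}

We always equip an $R$-extension $G$ of $F$ with a generic $J_t$ that agrees near the neck with the cylindrical structure of $F$, as (F2) allows. We compute the Floer cohomology of $F$ with the pullback of this $J_t$ to $W_{3R}$, continued cylindrically. Let $\hbar_F$ be the constant of the $s$-independent profile of $F$. For $E\le\hbar_FR$, Proposition \ref{prop:local} shows that $\pi$ induces a map
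\[
\pi\colon\HF_E^*(G)\to\HF^*_E(F).
\]
Applied to a homotopy of almost complex structures that is constant near the neck, the proposition also shows that this map does not depend on $J_t$. In the same way, extensions of Floer data are made regular by perturbations away from the neck, which do not change the profile. We suppress reduction modulo $T^E$ from the notation.

\subsection{Transfer maps at finite slope}
Let $H$ and $F$ be admissible on $\hV$ and $\hW$, and assume that
\begin{equation}\label{eq:dom}
H\circ\iota<F\quad\text{on }\hW.
\end{equation}
Given $E>0$, choose $R\ge\max(R_0,E/\hbar_F)$ and an $R$-extension $G>H$ of $F$. Define
\[
\Phi^E_{H,F}=\pi\circ c_{H,G}\colon\HF^*(H)\to\HF^*_E(F).
\]

\begin{lemma}\label{lem:indep}
The map $\Phi^E_{H,F}$ is independent of the choices. For $E'>E$, it is the reduction of $\Phi^{E'}_{H,F}$.
\end{lemma}

\begin{proof}
Let $(R_1,G_1)$ and $(R_2,G_2)$ be two choices. Both $G_j$ are $R$-extensions for $R=\min(R_1,R_2)$. Take $G$ from Lemma \ref{lem:ext}(2). The linear homotopy from $G_j$ to $G$ is an $R$-extension of the constant homotopy at $F$. Hence $\pi\circ c_{G_j,G}=\pi$ by Proposition \ref{prop:local}, and
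\[
\pi\circ c_{H,G_j}=\pi\circ c_{G_j,G}\circ c_{H,G_j}=\pi\circ c_{H,G}\qquad(j=1,2).
\]
A choice with large $R$ remains allowed if we enlarge $R_0$ or decrease $E$. This proves independence of $R_0$ and the second claim.
\end{proof}

The next lemma is an elementary instance of the torsion argument in \cite{GV}.

\begin{lemma}\label{lem:alg}
If $C$ is a free $\Lambda_0$-module of finite rank with a differential, then $\Ho(C)\to\varprojlim_E\Ho(C/T^E)$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $\Lambda_0$ is a valuation ring, $\ker d$ is a free direct summand of $C$, and $d\colon C/\ker d\to\ker d$ has a Smith normal form. So $C$ is a finite sum of copies of $\Lambda_0$ with zero differential and of complexes $\Lambda_0\xrightarrow{T^b}\Lambda_0$. For the first kind, the claim is the completeness of $\Lambda_0$. For the second kind and $E\ge b$,
\[
\Ho(C/T^E)=\Lambda_0/T^b\ \oplus\ T^{E-b}\Lambda_0/T^E\Lambda_0 .
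\]
The first summand is $\Ho(C)$, and reduction from $E+b$ to $E$ vanishes on the second summand.
\end{proof}

Consequently there is a unique $\Lambda_0$-linear map
\[
\Phi_{H,F}\colon\HF^*(H)\to\HF^*(F)
\]
that reduces to $\Phi^E_{H,F}$ for every $E$.

\subsection{Ring structure and functoriality}

\begin{proposition}\label{prop:props}
Assume \eqref{eq:dom}.
\begin{enumerate}
\item If $H'<H$ and $F<F'$, then $\Phi_{H,F}\circ c_{H',H}=\Phi_{H',F}$ and $c_{F,F'}\circ\Phi_{H,F}=\Phi_{H,F'}$.
\item Let $H<A$, $2A<H_3$ and $F<B$, $2B<F_3$ define products on $\hV$ and $\hW$, and suppose that $H_3\circ\iota<F_3$. Then $\Phi_{H_3,F_3}\circ\mu=\mu\circ(\Phi_{H,F}\otimes\Phi_{H,F})$.
\item If $H>0$, then $\Phi_{H,F}\circ c^*_H=c^*_F\circ\iota^*$.
\item Let $\jmath\colon\widehat U\to\hW$ be another codimension zero symplectic embedding, and let $K$ be admissible on $\widehat U$ with $F\circ\jmath<K$. Then $\Phi_{H,K}=\Phi_{F,K}\circ\Phi_{H,F}$.
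\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:alg}, it suffices to prove each identity after reduction modulo an arbitrary $T^E$. In (1)--(3) the Hamiltonians on $\hW$ are fixed, so only finitely many profiles occur. Choose $R$ so large that all data on $\hW$ are radial on $\{r\ge R\}$ and $\hbar R\ge E$ for all these profiles. Let $G>H$ be an $R$-extension of $F$.

(1) The first identity follows from $c_{H,G}\circ c_{H',H}=c_{H',G}$. For the second, take an $R$-extension $G'>G$ of $F'$. The linear homotopy from $G$ to $G'$ extends the one from $F$ to $F'$. By Proposition \ref{prop:local},
\[
c_{F,F'}\circ\pi\circ c_{H,G}=\pi\circ c_{G,G'}\circ c_{H,G}=\pi\circ c_{H,G'}.
\]

(2) By Lemma \ref{lem:ext}, there are an autonomous $R$-extension $\widetilde B>G$ of $B$ and an $R$-extension $G_3$ of $F_3$ with $G_3>2\widetilde B$ and $G_3>H_3$. The pair-of-pants datum of $(G,\widetilde B,G_3)$ extends that of $(F,B,F_3)$. Using (F3) and then Proposition \ref{prop:local}, we get
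\[
\pi\,c_{H_3,G_3}\,\mu(a,a')=\pi\,\mu(c_{H,G}a,\,c_{H,G}a')=\mu(\pi c_{H,G}a,\,\pi c_{H,G}a').
\]

(3) The datum $\chi(s)G$ extends $\chi(s)F$, and the preimage under $\iota$ of a proper cycle representing $a$ represents $\iota^*a$. Hence $\pi\,c_{H,G}\,c^*_H(a)=\pi\,c^*_G(a)=c^*_F(\iota^*a)$.

(4) Choose an $R$-extension $F'>F$ of $K$ along $\jmath$, with $\hbar_KR\ge E$. Then choose an $R'$-extension $G>H$ of $F'$ along $\iota$, with $\hbar_{F'}R'\ge E$ and with neck lying beyond $\iota\jmath(U_{3R})$. Take almost complex structures that are cylindrical on both necks. Now $G$ is also an $R$-extension of $K$ along $\iota\jmath$, and the projections satisfy $\pi_{\iota\jmath}=\pi_\jmath\pi_\iota$. By (1),
\[
\Phi^E_{H,K}=\pi_\jmath\circ\Phi^E_{H,F'}=\pi_\jmath\circ c_{F,F'}\circ\Phi_{H,F}=\Phi^E_{F,K}\circ\Phi_{H,F}.\qedhere
\]
\end{proof}

\subsection{Passing to the limit}\label{sec:proof}

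\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\iota(W_R)\subset V_{CR}$ for all $R\geq1$. If $H$ has slope $\kappa$, then $H\circ\iota\le C\kappa r+\text{const}$ on the end of $\hW$. So there is an admissible $F$ satisfying \eqref{eq:dom}, with any prescribed slope larger than $C\kappa$ and outside $\Spec(\p W)$. By Proposition \ref{prop:props}(1), the composite
\[
\HF^*(H)\xrightarrow{\Phi_{H,F}}\HF^*(F)\to\SH^*(W)
\]
is independent of $F$ and compatible with continuation in $H$. This defines $\Phi_\iota$. It is linear over $\Lambda_0$, hence over $\Lambda$.

Part (2) of the proposition shows that $\Phi_\iota$ is multiplicative. Part (3) gives \eqref{eq:diagram}, and therefore $\Phi_\iota(1)=1$. Part (4) gives the composition law. For $\iota=\id$ we may take $G=F$, so $\Phi_{\id}=\id$.

Finally, we can choose all Hamiltonians in (2) positive and of such small slope that $c^*_{F_3}$ is injective over $\Lambda$. Then (2) and (3) yield $\iota^*(a*a')=\iota^*a*\iota^*a'$, so \eqref{eq:diagram} is a diagram of algebras.
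\end{proof}

Corollary \ref{cor:sub} follows from Theorem \ref{thm:main} and Lemma \ref{lem:flow}.

\subsection{Comparison with the action filtration}
We now show that $\Phi_\iota$ is the classical quotient map whenever the latter is available. The proof is the integrated maximum principle of Abouzaid--Seidel \cite[Lemma 7.2]{AS}.

\begin{proposition}\label{prop:compare}
Let $\iota$ have linear growth, let $\rho>1$, and identify $\hW$ with its image. Suppose that $\omega$ has a primitive $\lambda'$ on $\hV\setminus\Int W_\rho$ that equals $r\alpha_W$ near $\p W_\rho$. Let $H$ be admissible on $\hV$ and radial near $\p W_\rho$, with $H=\kappa r$ there. Assume that every orbit $x$ of $H$ outside $W_\rho$ satisfies
\[
\mathcal A(x):=\int_{S^1}H(t,x)\,dt-\int_{S^1}x^*\lambda'>0 .
\]
Let $H_W$ be the linear extension of $H|_{W_\rho}$ to $\hW$. Then deleting the orbits outside $W_\rho$ defines a chain map $q\colon\CF^*(H)\to\CF^*(H_W)$, and $\Phi_\iota[a]=[qa]$ for every cocycle $a$.
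\end{proposition}

\begin{proof}
Consider a monotone datum on the cylinder with input $H$ that is radial near $\p W_\rho$, with $f=\kappa(s)r$ there. We claim that every solution $u$ with output in $W_\rho$ stays in $W_\rho$.

Otherwise, choose a regular value $\rho'$ of $r\circ u$ slightly larger than $\rho$ such that $\Sigma=u^{-1}(\hV\setminus\Int W_{\rho'})$ is nonempty. Its boundary is compact and nonempty. Put $\mathcal A=\mathcal A(x)$ if the input $x$ lies outside $W_\rho$, and $\mathcal A=0$ if it does not. Along $\p\Sigma$ we have $f=\lambda'(X_f)$ and $\lambda'\circ J=dr$. Stokes' theorem and the Floer equation give
\[
0\le E_{\rm top}(u|_\Sigma)=\int_{\p\Sigma}\lambda'(du-X_f\otimes dt)-\mathcal A=-\int_{\p\Sigma}d(r\circ u)\circ j-\mathcal A .
\]
The complex structure $j$ turns a positive tangent vector of $\p\Sigma$ into an inward vector, along which $r\circ u$ strictly increases. So the right side is negative, and this contradiction proves the claim.

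For the constant homotopy, the claim and (F1) show that $q$ is a chain map. By linear growth, there is an admissible $F$, equal to $\kappa'r$ near $\{r\ge\rho\}$, with $F>H\circ\iota$ and $F>H_W$. Let $G>H$ be any $R$-extension of $F$. Applied to the linear homotopy from $H$ to $G$, the claim gives $\pi\circ c_{H,G}=c_{H_W,F}\circ q$. Hence $\Phi_{H,F}=c_{H_W,F}\circ q$.
\end{proof}

\begin{corollary}\label{cor:id}
If $\iota\colon\hV\to\hV$ has linear growth and is the identity on $V_2$, then $\Phi_\iota=\id$.
\end{corollary}

\begin{proof}
Apply the proposition with $\rho=\frac32$ and $\lambda'=\lambda$ to the admissible Hamiltonians that equal $\kappa r$ on $\{r\ge\frac54\}$. They are cofinal and have no orbits outside $V_\rho$, so $H_W=H$ and $q=\id$.
\end{proof}

\begin{remark}\label{rem:KO}
Kwon and Oba use contractible orbits and the subfield $\Lambda_V\subset\Lambda$ of series with exponents in $\omega(\pi_2(V))$. In our notation, a capped orbit $(x,v)$ is the monomial $T^ex$ with $e=\int H(x)\,dt-\int v^*\omega$. Discarding all other monomials is a $\Lambda_V$-linear projection onto their complex. Define it on $\hW$ in the same way, using cappings in $\hV$. It commutes with differentials, continuation maps, $\pi$ and reduction modulo $T^E$, and hence with $\Phi_\iota$. If $c_1|_{\pi_2(V)}=0$, then continuation maps and $\pi$, and so also $\Phi_\iota$, preserve the $\Z$-grading on its image.

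Under the assumptions of \cite{KO}, cappings in $\hV$ can be replaced by cappings in $\hW$ \cite[proof of Theorem 3.12]{KO}. So $\Phi_\iota$ restricts to a graded algebra homomorphism $\SH^*(V;\Lambda_V)\to\SH^*(W;\Lambda_W)$. By \cite[Lemma 3.11]{KO}, their Hamiltonians satisfy the hypothesis of Proposition \ref{prop:compare} after a constant is added, with $\rho$ in the region of slope $\kappa$. Thus this restriction is their transfer map.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Invariance under symplectomorphisms}
We use the sandwich argument familiar from the Liouville case \cite[Section 7]{Sei}.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Identify $\hW$ with $\hV$ by the given symplectomorphism, and choose $\rho$ with $V_2\cup W_2\subset V_\rho\cap W_\rho$. The form $r\alpha_W$ is a primitive of $\omega$ on the whole complement of $W$. We may therefore apply Lemma \ref{lem:flow} to $W_\rho\subset V_{\rho'}$ for large $\rho'$. It gives an embedding $\iota\colon\hW\to\hV$ of linear growth that is the identity on $V_2\cup W_2$. By symmetry, there is an embedding $\jmath\colon\hV\to\hW$ with the same properties.

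By Theorem \ref{thm:main} and Corollary \ref{cor:id},
\[
\Phi_\jmath\circ\Phi_\iota=\Phi_{\iota\jmath}=\id,\qquad\Phi_\iota\circ\Phi_\jmath=\Phi_{\jmath\iota}=\id .
\]
So $\Phi_\iota$ is an isomorphism. Being the inverse of $\Phi_\jmath$, it does not depend on the choice of $\iota$. Since $\iota$ agrees with the given symplectomorphism on $W$, the two induce the same map on $\QH^*$.
\end{proof}

\subsection{Exotic convex symplectic structures}
The conclusion of \cite[Theorem 4.3]{KO}, which concerns deformation equivalence, can now be strengthened.

\begin{corollary}\label{cor:exotic}
Let $W$ be a convex symplectic domain with $\dim W\ge8$, $c_1(W)|_{\pi_2(W)}=0$, $\pi_1(\p W)=0$ and $\dim_{\Lambda_W}\SH^0(W;\Lambda_W)<\infty$. There are infinitely many convex symplectic domains diffeomorphic to $W$ whose completions are pairwise non-symplectomorphic.
\end{corollary}

\begin{proof}
The proof of \cite[Theorem 4.3]{KO} produces domains $V^{(k)}$ diffeomorphic to $W$ whose rings $\SH^*(V^{(k)};\Lambda_{V^{(k)}})$ have different numbers of idempotents. The maps $\iota$ and $\jmath$ in the preceding proof are homotopy equivalences. By the first paragraph of Remark \ref{rem:KO}, Theorem \ref{thm:inv} therefore holds for these rings as well.
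\end{proof}

\subsection{Embeddings of arbitrary growth}

\begin{proof}[Proof of Theorem \ref{thm:any}(1)]
Let $\lambda'$ be a primitive on $\hV\setminus\iota(K)$. For large $r$ we have $\iota^*\lambda'=r\alpha_W+\eta+dg$, with $\eta$ closed and pulled back from $\p W$. For large $\rho$, equation \eqref{eq:drZ} shows that $W'=(W_\rho,\omega,r\alpha_W+\eta)$ is a convex domain, and that the Liouville flow of $r\alpha_W+\eta$ identifies its completion with $\hW$. Subtracting an exact form supported near $\iota(\p W_\rho)$, we arrange that $\lambda'$ extends the Liouville form of $\iota(W')$. Corollary \ref{cor:sub} and Theorem \ref{thm:inv} now give $\SH^*(V)\to\SH^*(W')\cong\SH^*(W)$.
\end{proof}

For the monotone case we pass through a completion. Fix $\rho\ge1$. Let $\mathcal H_N$ be the directed set of admissible $F$ on $\hW$ with $F<N$ on $W_\rho$, and put
\[
\SH^*_{N,E}=\varinjlim_{F\in\mathcal H_N}\HF^*_E(F),\qquad\widehat{\SH}{}^*(W_\rho)=\varinjlim_N\varprojlim_E\SH^*_{N,E}.
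\]
The products $\SH^*_{N,E}\otimes\SH^*_{N,E}\to\SH^*_{2N,E}$ make this an algebra, and the natural map $\SH^*(W)\to\widehat{\SH}{}^*(W_\rho)$ is multiplicative. For $c_1=0$, the following statement is essentially contained in \cite{GV}.

\begin{proposition}\label{prop:completed}
Every codimension zero symplectic embedding $\iota\colon\hW\to\hV$ induces an algebra homomorphism $\widehat\Phi\colon\SH^*(V)\to\widehat{\SH}{}^*(W_\rho)$ that sends $c^*(a)$ to the image of $c^*(\iota^*a)$.
\end{proposition}

\begin{proof}
Fix a cylindrical structure on the end of $\hW$ and $\kappa>0$ with $\kappa,2\kappa\notin\Spec(\p W)$. Let $\hbar$ be a common constant for five profiles: the linear homotopies with slopes $(\kappa,\kappa)$, $(\kappa,2\kappa)$ and $(2\kappa,2\kappa)$, the pair of pants with $\gamma=\kappa\beta$, and the plane with slope $\kappa$.

Let $H\circ\iota<N$ on $W_\rho$, and let $E>0$. Call $(F,R)$ \emph{adapted} if
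\begin{itemize}
\item $R>\max(\rho,E/\hbar)$;
\item $F\in\mathcal H_N$ is linear on $\{r\ge R\}$, with slope $\kappa$ or $2\kappa$;
\item $H\circ\iota<F$ on $W_{3R}$.
\end{itemize}
The constant term of $F$ on $\{r\ge R\}$ may be arbitrarily large. So for each such $R$, the adapted $F$ form a nonempty directed set. For fixed $E$ and $R$, the definition of $\Phi^E_{H,F}$ and the proofs of Lemma \ref{lem:indep} and Proposition \ref{prop:props}(1)--(3) use \eqref{eq:dom} only on $W_{3R}$. They use only the five profiles above if, in (2) and (3), we give $F$ and $B$ the slope $\kappa$ and $F_3$ the slope $2\kappa$. We thus obtain maps $\HF^*(H)\to\SH^*_{N,E}$ that are independent of $F$ and compatible with continuation maps, products and $c^*$.

It remains to show that they are independent of $R$, for then they are also compatible with changes of $E$ and $N$. It suffices to compare $R$ with $R'>3R$. Choose adapted pairs $(F,R)$ and $(F',R')$ of slope $\kappa$ with $F'=F$ near $W_{3R}$. Then $F'$ is an $R$-extension of $F$ along the identity of $\hW$; let $\pi$ be its projection. An $R'$-extension of $F'$ along $\iota$, with $J_t$ cylindrical on both necks, is also an $R$-extension of $F$. Hence $\Phi^E_{H,F}=\pi\circ\Phi^E_{H,F'}$.

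Since $F'-\kappa r$ is bounded on the end, there is $F''\in\mathcal H_N$ that is larger than $F$ and $F'$ and linear of slope $\kappa$ on all of $\{r\ge R\}$. The linear homotopy from $F'$ to $F''$ is an $R$-extension, along the identity, of the one from $F$ to $F''$. Proposition \ref{prop:local} gives $c_{F',F''}=c_{F,F''}\circ\pi$ modulo $T^E$. Therefore $c_{F',F''}\circ\Phi^E_{H,F'}=c_{F,F''}\circ\Phi^E_{H,F}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}(2)]
We introduce a grading by real numbers and show that, for large $\rho$, completion has no effect in any single degree.

Choose a unitary connection on $T\hV$ whose first Chern form is $\omega/\tau$, and pull it back to $\hW$. In a unitary trivialization along an orbit $x$, write the induced connection on the determinant line as $d-2\pi i\vartheta$. The number
\[
|x|=n-\CZ(x)+2\int_{S^1}\vartheta
\]
is independent of the trivialization. By Stokes' theorem, a solution $u$ with output $x_0$ and inputs $x_i$ has index $|x_0|-\sum|x_i|+\frac2\tau\int u^*\omega$. Set
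\[
\deg(T^ex)=|x|+\frac2\tau\Big(e-\int_{S^1}H(t,x)\,dt\Big).
\]
Then differentials have degree one, while continuation maps, products and $\pi$ have degree zero. Hence $\widehat\Phi$ has degree zero.

Let $h(r)$ be a convex function, linear at infinity, that equals a constant smaller than $N$ on $W_\rho$. Sufficiently small admissible perturbations $F$ of such functions are cofinal in $\mathcal H_N$. An orbit $x$ of $F$ is close to a critical point of $h$, in which case we put $\ell=0$, or to an orbit of $h$ at a level $\rho'\ge\rho$, lying over a Reeb orbit $y$ of period $\ell=h'(\rho')$.

In the second case, trivialize $T\hW$ along $y\subset\p W$ by parallel transport, closed up by a path of bounded length in $U(n)$, and extend the trivialization over $[1,\rho']\times y$. Since $\p W$ is compact, the linearized Reeb flow has a bounded generator in a parallel frame. The shear caused by $h''$ and the perturbation change the index by a bounded amount. So $|\CZ(x)|\le C(\ell+1)$, with $C$ independent of $h$, $\rho$ and $N$. Stokes' theorem gives $\int\vartheta=(\rho'-1)\ell/\tau+O(1)$, and convexity gives $h(\rho')\le N+(\rho'-\rho)\ell$. After enlarging $C$, we have in both cases
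\[
\deg x\ \ge\ \Big(\frac{2(\rho-1)}\tau-C\Big)\ell-\frac{2N}\tau-C .
\]

Fix $\rho>1+C\tau/2$. For every $F$ in our cofinal family, a monomial $T^ex$ of degree at most $k+1$ then has $e\le N+\frac\tau2(k+1+C)$. If $E$ exceeds this bound, reduction modulo $T^E$ does not change the cochains of degrees $k-1$, $k$ and $k+1$. So $\HF^*(F)\to\HF^*_E(F)$ is bijective in degree $k$, for all these $F$ at once. Taking limits, we see that $\SH^*(W)\to\widehat{\SH}{}^*(W_\rho)$ is bijective in each degree $k\in\R$.

Write $\SH^{(k)}$ for the part of degree $k$, and let $\Lambda^{\rm fin}\subset\Lambda$ be the subring of finite sums. Proposition \ref{prop:completed} now yields a $\Lambda^{\rm fin}$-algebra homomorphism
\[
\bigoplus_k\SH^{(k)}(V)\to\bigoplus_k\SH^{(k)}(W)
\]
that sends $c^*(a)$ to $c^*(\iota^*a)$. Nonzero homogeneous elements of $\Lambda^{\rm fin}$ are invertible, so graded complexes over $\Lambda^{\rm fin}$ split, and $\SH^*=\Lambda\otimes_{\Lambda^{\rm fin}}\bigoplus_k\SH^{(k)}$. Extending scalars completes the proof.
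\end{proof}

\subsection{Subdomains without transfer maps}
We use Gromov's $h$-principle for subcritical isotropic embeddings \cite[Section 12.4]{EM} in the following relative form. Let $\Delta$ be an embedded $2$-disk of zero area in a symplectic manifold of dimension $2n\ge6$, and suppose that $\Delta$ is isotropic near its boundary. Then $\Delta$ can be $C^0$-approximated by isotropic embedded disks that agree with it near the boundary. The formal condition of the $h$-principle is automatic here, because the real and complex Stiefel manifolds of $2$-frames in $\C^n$ are both $2$-connected.

\begin{proof}[Proof of Theorem \ref{thm:no}]
Let $B$ be a sphere in $V$ of area $a>0$. Pushing a Darboux ball along the Liouville flow, we find arbitrarily large Darboux balls in $\hV$. So $\hV$ contains a Lagrangian torus $L$ that is a product of $n$ circles, each enclosing area $a$. Choose disjoint translates $c_1,\dots,c_n\subset L$ of these circles. Each $c_j$ bounds a disk of area $a$. After subtracting $B$, it bounds a disk $\Delta_j$ of area zero.

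In a Weinstein neighborhood of $L$, let $p_j$ be a constant unit covector annihilating $\dot c_j$. We may assume that $\Delta_j$ agrees near its boundary with the isotropic annulus $\{(c_j(t),sp_j):s\ge0\}$. Since $n\ge3$, general position makes the disks embedded and pairwise disjoint, with interiors disjoint from $L$. For small $\epsilon$, they then meet $D^*_{2\epsilon}L$ exactly in these annuli. By the $h$-principle, we can make the disks isotropic, keeping them embedded and disjoint and leaving their intersections with a neighborhood of $D^*_\epsilon L$ unchanged.

Let $W'$ be the Weinstein domain obtained from $D^*_\epsilon L$ by attaching $2$-handles \cite{Wei} along the circles $\Delta_j\cap\p D^*_\epsilon L$, framed by the symplectic normal bundles of the $\Delta_j$. By the isotropic neighborhood theorem, the inclusion of $D^*_\epsilon L$ into $\hV$ extends symplectically to a neighborhood of the union of $D^*_\epsilon L$ and the cores. The backward Liouville flow moves $W'$ into this neighborhood. Let $W$ be the image of $W'$ after a time so long that $W_R$ also lies in the neighborhood.

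The handles kill $\pi_1(L)$, so $W$ is simply connected. It is obtained from a collar of $\p W$ by attaching handles of index at least $n\ge3$, so $\p W$ is simply connected as well. Finally, $L$ is a closed exact Lagrangian in $W$. Hence $\SH^*(W)\ne0$ by Viterbo's theorem \cite{Vit}; see also \cite[Section 5]{Sei}. A map satisfying \eqref{eq:diagram} would send $c^*(1)=0\in\SH^*(V)$ to the nonzero unit of $\SH^*(W)$, and it would also send $0=c^*(0)$ to $0$. So no such map exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abouzaid and P. Seidel, An open string analogue of Viterbo functoriality, \emph{Geom. Topol.} 14 (2010), 627--718.

\bibitem{BR} G. Benedetti and A. F. Ritter, Invariance of symplectic cohomology and twisted cotangent bundles over surfaces, \emph{Internat. J. Math.} 31 (2020); arXiv:1807.02086.

\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

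\bibitem{Gr23} Y. Groman, Floer theory and reduced cohomology on open manifolds, \emph{Geom. Topol.} 27 (2023), 1273--1390.

\bibitem{Gr25} Y. Groman, Boundary depth and deformations of symplectic cohomology, arXiv:2510.17607.

\bibitem{GV} Y. Groman and U. Varolgunes, Locality of relative symplectic cohomology for complete embeddings, \emph{Compos. Math.} 159 (2023), 2551--2637.

\bibitem{Hein} D. Hein, The Conley conjecture for irrational symplectic manifolds, \emph{J. Symplectic Geom.} 10 (2012), 183--202.

\bibitem{HS} H. Hofer and D. Salamon, Floer homology and Novikov rings, in \emph{The Floer memorial volume}, Progr. Math. 133, Birkh\"auser, 1995, 483--524.

\bibitem{KO} M. Kwon and T. Oba, Transfer maps in symplectic cohomology for convex symplectic domains, arXiv:2512.10491.

\bibitem{McL} M. McLean, Lefschetz fibrations and symplectic homology, \emph{Geom. Topol.} 13 (2009), 1877--1944.

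\bibitem{Ri10} A. F. Ritter, Deformations of symplectic cohomology and exact Lagrangians in ALE spaces, \emph{Geom. Funct. Anal.} 20 (2010), 779--816.

\bibitem{Ri13} A. F. Ritter, Topological quantum field theory structure on symplectic cohomology, \emph{J. Topol.} 6 (2013), 391--489.

\bibitem{Ri14} A. F. Ritter, Floer theory for negative line bundles via Gromov--Witten invariants, \emph{Adv. Math.} 262 (2014), 1035--1106.

\bibitem{Sei} P. Seidel, A biased view of symplectic cohomology, in \emph{Current developments in mathematics, 2006}, Int. Press, 2008, 211--253.

\bibitem{Sie} K. Siegel, Higher symplectic capacities, arXiv:1902.01490.

\bibitem{Sik} J.-C. Sikorav, Some properties of holomorphic curves in almost complex manifolds, in \emph{Holomorphic curves in symplectic geometry}, Progr. Math. 117, Birkh\"auser, 1994, 165--189.

\bibitem{Ush} M. Usher, Floer homology in disk bundles and symplectically twisted geodesic flows, \emph{J. Mod. Dyn.} 3 (2009), 61--101.

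\bibitem{Var} U. Varolgunes, Mayer--Vietoris property for relative symplectic cohomology, \emph{Geom. Topol.} 25 (2021), 547--642.

\bibitem{Vit} C. Viterbo, Functors and computations in Floer homology with applications, I, \emph{Geom. Funct. Anal.} 9 (1999), 985--1033.

\bibitem{Wei} A. Weinstein, Contact surgery and symplectic handlebodies, \emph{Hokkaido Math. J.} 20 (1991), 241--251.

\bibitem{Zhou} Z. Zhou, On the minimal symplectic area of Lagrangians, arXiv:2012.03134.

\end{thebibliography}

\end{document}
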